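\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\frM{\mathfrak{M}}
\newcommand\frX{\mathfrak{X}}
\newcommand\frb{\mathfrak{b}}
\newcommand\frg{\mathfrak{g}}
\newcommand\frk{\mathfrak{k}}
\newcommand\frm{\mathfrak{m}}
\newcommand\frn{\mathfrak{n}}
\newcommand\frp{\mathfrak{p}}
\newcommand\OO{\mathbb{O}}

\newcommand\At{\textup{At}}
\newcommand\Bun{\textup{Bun}}
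\newcommand\Eis{\textup{Eis}}
\newcommand\rel{\textup{rel}}
\newcommand\upH{\textup{H}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\newcommand\ph{\varphi}
\newcommand\om{\omega}
\newcommand\vn{\varnothing}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\orr}[1]{\overrightarrow{#1}}
\newcommand\sss{\subsubsection}

\title{The universal nilpotent cone via extension in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D24}
\keywords{Global nilpotent cone, Atiyah bundle, families of curves, Betti geometric Langlands}

\begin{document}

\begin{abstract}
Nadler and Yun showed that the global nilpotent cones of the curves in a family lift to a single closed conic Lagrangian in the cotangent bundle of the total moduli stack of $G$-bundles. We give a short proof, valid for every reductive group and every genus, with orbifold points and Iwahori level structures allowed. The lift of a nilpotent Higgs field is unique by the Bruhat decomposition, and the cone is closed because a map of vector bundles on a regular surface extends across finitely many points.
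\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Nilpotent singular support in families}
Let $G$ be a connected reductive group and $X$ a smooth connected projective curve, over an algebraically closed field $k$ of characteristic zero. Covectors on $\Bun_G(X)$ are Higgs fields, and the nilpotent ones form a closed conic Lagrangian $\cN_X$ \cite{Lau, Fa, Gin, BD}. When $k=\mathbb{C}$, sheaves with singular support in $\cN_X$ make up the automorphic side of Betti geometric Langlands \cite{BN}.

Now let the curve move in a family $\pi:\frX\to S$ with smooth base, and let $\Bun_G(\pi)\to S$ be the stack of $G$-bundles on its fibers. The cones $\cN_{\frX_s}$ sweep out a closed subset $\cN^{\rel}$ of the \emph{relative} cotangent bundle, whereas singular supports live in the absolute one. Each nilpotent Higgs field must therefore be given a component along $S$.

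\subsection{The universal nilpotent cone}
Nadler and Yun showed that there is one good way to do this. Their theorem \cite[Theorem 1.2.1]{NY} underlies the automorphic gluing functor \cite{NY-glue} and the local constancy theorem of F\ae rgeman and Kj\ae rsgaard \cite{FK}.

\begin{theorem}[Nadler--Yun; the full statement is Theorem \ref{th:main}]\label{th:intro}
Exactly one closed conic Lagrangian in $T^*\Bun_G(\pi)$ has the property that its fiber over each closed point $s\in S$ projects bijectively onto $\cN_{\frX_s}$.
\end{theorem}

This Lagrangian is the \emph{Eisenstein cone}, the set of covectors whose pullback to $\Bun_B(\pi)$ vanishes at some Borel reduction. We reprove the theorem in its strongest form \cite[Theorems 4.3.2 and 4.4.3]{NY}, in which the curves may have orbifold points, the bundles may have $B$- or $N$-level structures, and the projection to $\cN^{\rel}$ is a universal homeomorphism. We do not treat the application to Hecke functors in \cite[\S5]{NY}.

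\subsection{Earlier proofs}
There are two difficulties. Different Borel reductions might give different lifts of the same Higgs field. Also $\Bun_B(\pi)\to\Bun_G(\pi)$ is not proper, so the cone might fail to be closed.

In \cite{NY} the first is settled by induction along a chain of Borel reductions. The second is settled for $\mathrm{GL}_n$ using Laumon's compactification and a resolution of singularities of an auxiliary moduli space. The result is carried over to $G$ through a faithful representation, and a further construction with lax flags handles level structures.

Kj\ae rsgaard \cite{Kj2} has since given another construction, for the universal curve of genus $g$ without marked or orbifold points. Using differential forms in the h-topology \cite{HJ}, he descends the Liouville form of $T^*(G/B)$ to the nilpotent cone of $\frg^*$, finds its transformation law, and glues its pullbacks to a lift of the Higgs field. This also yields a moduli description of the cone on smooth test schemes, which we do not attempt.

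\subsection{The present proof}
A Borel reduction compatible with a Higgs field $\ph$ extends $\ph$ to a map $\wh\ph$ on the Atiyah bundle, and $\wh\ph$ gives the Eisenstein covector. Being a map of vector bundles on the curve, $\wh\ph$ can be computed at the generic point. There, any two Borel reductions are constant in a common trivialization, which removes the first difficulty (Lemma \ref{l:indep}). Over a discrete valuation ring, a Borel reduction degenerates at only finitely many points of a regular surface, and $\wh\ph$ extends across those points although the reduction does not. This removes the second (Lemma \ref{l:spec}). Each argument takes a few lines, is the same for all groups and level structures, and needs no compactification, resolution or h-descent.

As in the earlier proofs, one also needs a lower bound on the dimension of $\cN^{\rel}$. For semisimple groups and ordinary unmarked curves of genus at least two this is a count of equations, and the proof is complete at the end of \S\ref{s:univ}. That count is not valid in all the cases covered by the theorem (Remark \ref{r:count}), so \S\ref{s:dim} gives an argument that is.

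\subsection{Sources}
No result of \cite{NY} or \cite{Kj2} is assumed, but several ideas are borrowed. Lemma \ref{l:Lag}(1), Lemma \ref{l:exist} and the count of equations are due to Ginzburg \cite{Gin}. The use of conormal varieties to prove uniqueness is from \cite{NY} and \cite{FK}. The description of Eisenstein covectors by Atiyah bundles appears, for the universal curve, in \cite[\S2]{Kj1}; see \cite{BHH} for related deformation theory in rank two. Lemma \ref{l:indep} is an elementary counterpart of the computation on the Steinberg variety in \cite{Kj2}. In \S\ref{s:dim} we use Hitchin's commuting flows \cite{Hi}, whose commutativity is also the source of the dimension bound in \cite{BKV}. The main new step is Lemma \ref{l:spec}.

\section{Generalities on cotangent stacks}

\subsection{Charts}
Let $\frM$ be a smooth algebraic stack over $k$. For a $k$-algebra $R$ and $m\in\frM(R)$, let $T_m\frM$ be the $R$-module of isomorphism classes of extensions of $m$ to $R[\epsilon]/(\epsilon^2)$. An $R$-point over $m$ of the classical cotangent stack $T^*\frM$ is a linear form on $T_m\frM$.

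A \emph{chart} is a smooth map $U\to\frM$ from a connected affine scheme. It realizes $T^*\frM\times_{\frM}U$ as a closed subscheme of $T^*U$. We denote preimages over $U$ by a subscript $U$, and the Liouville form of $T^*U$ by $\theta$. A closed subset $\Lambda\subset T^*\frM$, taken with its reduced structure, is \emph{isotropic} if in every chart $d\theta$ vanishes on the smooth locus of $\Lambda_U$. It is \emph{Lagrangian} if in addition $\Lambda_U$ has pure dimension $\dim U$.

\subsection{Transport of the zero section}
For a map $f:\frM'\to\frM$ of smooth stacks, let $C_f\subset\frM'\times_{\frM}T^*\frM$ be the closed substack of pairs $(m',\xi)$ such that $\xi$ vanishes on $df(T_{m'}\frM')$. Its image is a conic subset $\orr{f}(0)\subset T^*\frM$.

\begin{lemma}\label{l:Lag}
\begin{enumerate}
\item If $\orr{f}(0)$ is closed, it is isotropic.
\item An irreducible closed conic Lagrangian $L\subset T^*U$ is determined by the closure of its image in $U$.
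\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each irreducible component of $\orr{f}(0)_U$ is dominated by a smooth variety mapping to $(C_f)_U$. The pullback of $\theta$ to that variety is zero by the definition of $C_f$. By generic smoothness, $\theta$ vanishes on the smooth locus of the component.

(2) The contraction of $d\theta$ with the Euler vector field is $\theta$, so $\theta$ vanishes on the smooth locus of $L$. By generic smoothness, $L$ lies in the conormal variety of the closure of its image. Both are irreducible of dimension $\dim U$, so they are equal.
\end{proof}

\section{Nilpotent Higgs fields and the Atiyah bundle}

\subsection{Groups and curves}
Fix a Borel subgroup $B\subset G$ with unipotent radical $N$. The Lie algebras are $\frg\supset\frb\supset\frn$, and $\dot w\in G(k)$ is a representative of an element $w$ of the Weyl group $W$.

By a \emph{curve} over a given base we mean a smooth proper relative Deligne--Mumford curve $X$ with geometrically connected fibers, which is schematic on a fiberwise dense open substack $X^0$. We write $T_X$ and $\om_X$ for its relative tangent and cotangent bundles.

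Let $\cE$ be a $G$-bundle on $X$, with adjoint bundle $\cE(\frg)$. The \emph{Atiyah bundle} $\At(\cE)$ is the sheaf of $G$-invariant vector fields on $\cE$, relative to the base. It sits in an exact sequence
\begin{equation*}
0\to\cE(\frg)\to\At(\cE)\to T_X\to0.
\end{equation*}
A $B$-reduction $\cE_B$ gives a subbundle $\At(\cE_B)\subset\At(\cE)$, which is an extension of $T_X$ by $\cE_B(\frb)$.

\subsection{The canonical extension}
Let $\cL$ be a line bundle on $X$ and $\ph:\cE(\frg)\to\cL$ a map of vector bundles. We call $\ph$ \emph{nilpotent} if $Q(\ph)=0$ for all homogeneous invariant polynomials $Q$ of positive degree on $\frg^*$. A $B$-reduction is \emph{adapted} to $\ph$ if $\ph$ vanishes on $\cE_B(\frb)$. An adapted reduction defines an extension of $\ph$ to the Atiyah bundle:
\begin{equation}\label{eq:hat}
\wh\ph:\ \At(\cE)\longrightarrow\At(\cE)/\At(\cE_B)=\cE(\frg)/\cE_B(\frb)\xrightarrow{\ \ph\ }\cL.
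\end{equation}

In the next two lemmas, $X$ is a curve over an algebraically closed field containing $k$, and $F$ is its function field. Since $\cE/B\to X$ is proper, a $B$-reduction over $F$ extends uniquely to $X$: apply the valuative criterion \'etale locally. The extension is adapted if the reduction over $F$ is.

\begin{lemma}\label{l:exist}
The map $\ph$ has an adapted reduction if and only if it is nilpotent.
\end{lemma}
\begin{proof}
Identify $\frg^*$ with $\frg$ by a nondegenerate invariant form. Then $\frb^\perp=\frn$, which gives one direction. Conversely, let $\ph$ be nilpotent. Torsors over $F$ under connected linear groups are trivial, by the theorems of Tsen and Steinberg \cite[Theorem 1.9]{St}. We may thus view $\ph$ generically as a nilpotent element $e\in\frg(F)$. The point $\lim_{t\to\infty}\exp(te)B$ of $(G/B)(F)$ is fixed by $\exp(te)$. The corresponding Borel subalgebra contains $e$, necessarily in its nilradical, so this point is an adapted reduction over $F$.
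\end{proof}

\begin{lemma}\label{l:indep}
The map $\wh\ph$ does not depend on the adapted reduction.
\end{lemma}
\begin{proof}
Let $\cE_B$ and $\cE'_B$ be adapted. Trivialize $\cE_B$ over $F$, so that $\cE'_B$ becomes a point of $(G/B)(F)$. By the Bruhat decomposition we can change the trivialization by an element of $B(F)$ to make this point $\dot wB$. Both reductions are now constant. Hence, in the splitting $\At(\cE)=\cE(\frg)\oplus T_X$ over $F$ given by the trivialization, $T_X$ lies in both $\At(\cE_B)$ and $\At(\cE'_B)$. Both extensions are therefore $(\ph,0)$ at the generic point, and so they agree.
\end{proof}

We call $\wh\ph$ the \emph{canonical extension} of the nilpotent map $\ph$.

\subsection{Specialization}
Adapted reductions do not specialize well, but canonical extensions do. To \emph{enlarge} a discrete valuation ring means to replace it by one that dominates it, in a finite extension of the fraction field.

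\begin{lemma}\label{l:spec}
Let $X$ be a curve over a discrete valuation ring $R\supset k$, and let $\ph:\cE(\frg)\to\cL$ be nilpotent. After enlarging $R$, there is an extension $\psi:\At(\cE)\to\cL$ of $\ph$ that restricts to the canonical extension on both geometric fibers.
\end{lemma}
\begin{proof}
By Lemma \ref{l:exist}, after enlarging $R$ there is an adapted reduction on the generic fiber. The local ring of $X^0$ at the generic point of the special fiber is a discrete valuation ring, and $\cE/B\to X$ is proper. So the reduction extends to an open substack $V\subset X$ whose complement consists of finitely many closed points of the special fiber. It is adapted on $V$ by density, so \eqref{eq:hat} defines $\psi$ on $V$. As $X$ is regular and $X\setminus V$ has codimension two, $\psi$ extends to $X$.

On either geometric fiber, $\psi$ is given at the generic point by \eqref{eq:hat} for an adapted reduction. It is therefore the canonical extension.
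\end{proof}

\section{The universal nilpotent cone}\label{s:univ}

\subsection{Relative moduli and the relative cone}
Let $S$ be a smooth stack over $k$ and $\pi:\frX\to S$ a curve. Let $\sigma\subset\frX^0$ be a closed substack, possibly empty, that is finite \'etale over $S$. Let $K$ be $B$ or $N$, with Lie algebra $\frk$. For a point $s$ of $S$ we abbreviate $(\frX_s,\sigma_s)$ to $(X,D)$. Let
\begin{equation*}
\frM=\Bun_{G,K}(\pi,\sigma)
\end{equation*}
be the stack of triples $m=(s,\cE,\cE_{D,K})$, where $\cE$ is a $G$-bundle on $X$ and $\cE_{D,K}$ is a $K$-reduction of $\cE|_D$. It is smooth over $S$, and equals $\Bun_G(\pi)$ when $\sigma=\vn$. Let
\begin{equation*}
P:T^*\frM\to T^*(\frM/S)
\end{equation*}
be the projection to the relative cotangent stack.

By Serre duality, a relative covector at $m$ is a \emph{Higgs field}, that is, a map $\ph:\cE(\frg)\to\om_X(D)$ whose residue vanishes on $\cE_{D,K}(\frk)$. The nilpotent Higgs fields form a closed substack $\cN^{\rel}\subset T^*(\frM/S)$. For $K=N$, the definition in \cite[\S4.2]{NY} also asks that the residue vanish in $\frb/\frn$. On points this follows from nilpotence.

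\begin{prop}\label{p:dim}
For each chart $U\to\frM$, every irreducible component of $\cN^{\rel}_U$ has dimension at least $\dim U$.
\end{prop}

The statement is smooth-local on $S$, so we may take $S$ to be a scheme. Suppose that $G$ is semisimple, $\sigma=\vn$, and the fibers are ordinary curves of genus at least two. Let $d$ and $e$ be the relative dimensions of $\frM\to S$ and $U\to\frM$. The Hitchin base is a vector bundle of rank $d$ over $S$ by Riemann--Roch. Hence $\cN^{\rel}_U$ is locally cut out by $e+d$ equations in $T^*(U/S)$, which has dimension $\dim U+e+d$. This proves the proposition in that case. The general case is proved in \S\ref{s:dim}, independently of the rest of this section.

\subsection{The Eisenstein cone}
Let $\Bun_{B,1}(\pi,\sigma)$ be the stack of triples $(s,\cE_B,\tau)$, where $\cE_B$ is a $B$-bundle on $X$ and $\tau$ trivializes it along $D$. It is smooth over $S$. Suppose first that $\sigma=S\times\Sigma$ for a finite set $\Sigma$, and consider
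\begin{equation*}
\frp:W^\Sigma\times\Bun_{B,1}(\pi,\sigma)\to\frM,\qquad (w,s,\cE_B,\tau)\mapsto(s,\ \cE_B\times^BG,\ \tau\dot wK).
\end{equation*}

\begin{defn}
The \emph{universal Eisenstein cone} is $\cN^{\Eis}=\orr{\frp}(0)\subset T^*\frM$.
\end{defn}

For $\sigma=\vn$ this is \cite[Definition 4.3.1]{NY}. With marked points, \cite[Definition 4.4.1]{NY} amounts to the same construction with $\dot w$ replaced by an arbitrary element of $G^\Sigma$. Only the class of that element in $(B\backslash G/K)^\Sigma=W^\Sigma$ matters, so the two cones coincide.

Either definition commutes with a smooth base change $S'\to S$, because a covector on $\frM\times_SS'$ that vanishes on $\Bun_{B,1}(\pi,\sigma)\times_SS'$ vanishes along the fibers of $S'\to S$, and so comes from $\frM$. This defines $\cN^{\Eis}$ for any $\sigma$.

\begin{theorem}\label{th:main}
Let $G$ be any connected reductive group, and let $\pi$, $\sigma$ and $K$ be as above.
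\begin{enumerate}
\item The cone $\cN^{\Eis}$ is a closed conic Lagrangian in $T^*\frM$.
\item The map $P$ induces a universal homeomorphism $\cN^{\Eis}\to\cN^{\rel}$.
\item Let $\Lambda\subset T^*\frM$ be a closed conic Lagrangian such that $P(\Lambda)$ is a dense subset of $\cN^{\rel}$. Assume either that each irreducible component of $\Lambda$ dominates one of $\cN^{\rel}$, or that $P$ is injective on the $k$-points of $\Lambda$. Then $\Lambda=\cN^{\Eis}$.
\end{enumerate}
\end{theorem}

The first alternative in (3) is the characterization of the lifting in \cite[Proposition 2.2.2]{NY}. The second gives the uniqueness in Theorem \ref{th:intro}. Before the proof, we note the consequences needed for sheaf theory.

\begin{cor}
The cone $\cN^{\Eis}$ contains no nonzero covector pulled back from $S$. For any map $S'\to S$ of smooth stacks, pullback of covectors is a universal homeomorphism from $S'\times_S\cN^{\Eis}$ onto the Eisenstein cone of the family over $S'$ (both taken reduced).
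\end{cor}
\begin{proof}
The zero section lies in $\cN^{\Eis}$, since $\frp$ is surjective by Lemma \ref{l:exist}. By (2), the zero Higgs field has no other lift. Pullback preserves Eisenstein covectors by definition, and by (2) both cones map by universal homeomorphisms to $S'\times_S\cN^{\rel}$.
\end{proof}

We turn to the proof of Theorem \ref{th:main}. It is smooth-local on $S$, so from now on $S$ is a connected affine scheme and $\sigma=S\times\Sigma$.

\sss{From the Atiyah bundle to covectors}
Let $m\in\frM(R)$. The infinitesimal automorphisms of $(X,D,\cE,\cE_{D,K})$ form the subsheaf $\cA\subset\At(\cE)$ of sections whose restriction to $D$ lies in $\cE_{D,K}(\frk)$. First-order deformations of these data are \'etale locally trivial, so there is a Kodaira--Spencer map $\kappa:T_m\frM\to\upH^1(X,\cA)$. We need it to be neither injective nor surjective.

Let $\psi:\At(\cE)\to\om_X(D)$ extend a Higgs field $\ph$. By the residue condition, $\psi(\cA)\subset\om_X$. We obtain a covector
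\begin{equation}\label{eq:covector}
[\psi]:\ T_m\frM\xrightarrow{\ \kappa\ }\upH^1(X,\cA)\xrightarrow{\ \psi\ }\upH^1(X,\om_X)\xrightarrow{\ \mathrm{tr}\ }R.
\end{equation}
Its formation commutes with change of $R$. On deformations that fix $s$ it is the Serre pairing with $\ph$, so $P([\psi])=\ph$.

\begin{lemma}\label{l:bij}
The geometric points of $\cN^{\Eis}$ are exactly the covectors $[\wh\ph]$, for $\ph$ a nilpotent Higgs field. In particular, $P:\cN^{\Eis}\to\cN^{\rel}$ is bijective on geometric points.
\end{lemma}
\begin{proof}
Let $\ph$ be a nilpotent Higgs field at a geometric point $m$, with adapted reduction $\cE_B$. By the Bruhat decomposition, $m=\frp(b)$ for some $b=(w,s,\cE_B,\tau)$. The infinitesimal automorphisms of $(X,D,\cE_B,\tau)$ form the sheaf $\At(\cE_B)(-D)$, so $\kappa\circ d\frp_b$ factors through $\upH^1(X,\At(\cE_B)(-D))$. Since $\wh\ph$ vanishes on $\At(\cE_B)$,
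\begin{equation}\label{eq:kills}
[\wh\ph]\circ d\frp_b=0.
\end{equation}
Thus $[\wh\ph]\in\cN^{\Eis}$. By Lemma \ref{l:indep}, \eqref{eq:kills} holds for every $b$ over $m$ whose reduction is adapted.

Conversely, suppose that $\xi\circ d\frp_b=0$ for some $b=(w,s,\cE_B,\tau)$, and put $\ph=P(\xi)$. Then $\ph$ pairs to zero with the relative tangent space $\upH^1(X,\cE_B(\frb)(-D))$ at $b$. By Serre duality $\cE_B$ is adapted, so $\ph$ is nilpotent. The difference $\xi-[\wh\ph]$ is pulled back from $T_s^*S$, and it vanishes on the image of $d\frp_b$ by \eqref{eq:kills}. As $\Bun_{B,1}(\pi,\sigma)$ is smooth over $S$, the difference is zero.
\end{proof}

\sss{$\cN^{\Eis}$ is closed and proper over $\cN^{\rel}$}\label{sss:closed}
Fix a chart $U$. Let $R$ be a discrete valuation ring and $x\in\cN^{\rel}_U(R)$. After enlarging $R$, Lemma \ref{l:spec} and \eqref{eq:covector} lift $x$ to an $R$-point $\wt x=[\psi]$ of $T^*U$. By Lemma \ref{l:bij}, the geometric generic and special points of $\wt x$ are the unique points of $\cN^{\Eis}_U$ above those of $x$. We use this three times.

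First, an $R$-point of $T^*U$ whose generic point is in $\cN^{\Eis}_U$ projects to some $x\in\cN^{\rel}_U(R)$. It agrees with $\wt x$ generically, hence equals $\wt x$. So $\cN^{\Eis}_U$ is stable under specialization.

Second, specializations in $\cN^{\rel}_U$ are realized by discrete valuation rings, so they lift. Every point of $\cN^{\Eis}_U$ is thus a specialization of one of the finitely many points above the generic points of $\cN^{\rel}_U$. Hence $\cN^{\Eis}_U$ is the union of the closures of those points, and is closed.

Third, the lifts $\wt x$ verify the valuative criterion of properness for the affine map $\cN^{\Eis}_U\to\cN^{\rel}_U$. A proper map that is bijective on geometric points is a universal homeomorphism. This proves (2).

\sss{$\cN^{\Eis}$ is the unique Lagrangian lift}
The closed cone $\cN^{\Eis}_U$ is isotropic by Lemma \ref{l:Lag}(1). By (2) and Proposition \ref{p:dim}, its components have dimension at least $\dim U$. This proves (1), and shows that $\cN^{\rel}_U$ has pure dimension $\dim U$.

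In (3), the second assumption therefore implies the first. Under the first, each component of $\Lambda_U$ dominates a component of $\cN^{\rel}_U$, and by Lemma \ref{l:Lag}(2) it equals the component of $\cN^{\Eis}_U$ above that one. All components occur, since $P(\Lambda)$ is dense. This completes the proof of Theorem \ref{th:main}. \qed

\section{Dimension of the relative cone}\label{s:dim}

We prove Proposition \ref{p:dim} in general, with $S$ still a connected affine scheme. We use that a proper open substack of a curve over $k$ has no higher coherent cohomology, since its coarse space is affine and $k$ has characteristic zero.

\begin{remark}\label{r:count}
Counting equations requires the Hitchin base to have the same dimension as the stack of bundles, as stated in \cite[Lemma 3.2.1]{NY}. With orbifold points this can fail. Take $G=\mathrm{SL}_2$ and a curve of genus two with one $\mu_2$-point. Adjoint bundles descend to the coarse curve, so $\dim\Bun_G(X)=3$, whereas $\dim\upH^0(X,\om_X^{\otimes2})=4$.
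\end{remark}

\subsection{Reduction to a single curve}

\begin{lemma}\label{l:dom}
Every irreducible component of $\cN^{\rel}_U$ dominates $S$.
\end{lemma}
\begin{proof}
Let $\zeta$ be a $k$-point of $\cN^{\rel}_U$ over $s$, with Higgs bundle $(\cE,\cE_{D,K},\ph)$. We extend $\zeta$ to a section over $A=\cO_{S,s}/\frm_s^n$.

There are finitely many nilpotent orbits in $\frg^*$, and each is stable under scaling. So $\ph$ takes values in a single orbit $\OO$ on some dense affine open $X_1\subset X^0\setminus D$. Let $X_2\subset X$ be the complement of one point of $X_1$. The deformation $(\frX_A,\sigma_A)$ is trivial over each $X_i$, and there we extend the Higgs bundle as a constant family. Over $X_1\cap X_2$, the scheme of isomorphisms between the two extensions is smooth, being locally a base change of the smooth map $G\times\OO\to\OO\times\OO$, $(g,x)\mapsto(x,gx)$. As $X_1\cap X_2$ is affine, the identity lifts to an isomorphism over $A$. Gluing gives an $A$-point of $\cN^{\rel}$, which lifts to $\cN^{\rel}_U$ through $\zeta$ by smoothness of the chart.

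Since $n$ is arbitrary, $\cO_{S,s}$ injects into the local ring at $\zeta$. Now take $\zeta$ on the given component and on no other.
\end{proof}

Let $L$ be a component of $\cN^{\rel}_U$, and $\zeta\in L$ a general $k$-point, over $s\in S$. By the lemma, $\dim L=\dim S+\dim_\zeta L_s$. Near $\zeta$, the fiber $L_s$ is the whole nilpotent cone of $(\frX_s,\sigma_s)$ in the chart $U_s$. It thus remains to prove Proposition \ref{p:dim} for $S=\Spec k$.

\subsection{A single curve}
For an ordinary curve without marked points the bound is known in every genus; see \cite{BD} and the account in \cite{Gin}. The following argument covers all cases. Put $Z=T^*\frM\times_{\frM}U\subset T^*U$.

\sss{Hitchin flows}
Choose a point $y\in X^0\setminus D$, a local coordinate $z$ at $y$, and a homogeneous invariant polynomial $Q$ of positive degree on $\frg^*$. Writing $\ph=\phi\,dz$ near $y$, we get a function $f=Q(\phi(y))$ on $Z$. Finitely many such functions $f_1,\dots,f_r$ cut out $\cN^{\rel}_U$ as a set.

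The section $a=z^{-1}dQ(\phi)$ of $\cE(\frg)$, defined on a punctured neighborhood of $y$, centralizes $\phi$ because $Q$ is invariant. Regluing the universal Higgs bundle around $y$ by $1+\epsilon a$ therefore gives a first-order deformation of the map $Z\to T^*\frM$. This map is smooth and $Z$ is affine, so the deformation comes from a vector field $v_f$ on $Z$. Regluing does not change the invariant polynomials of $\ph$, whence
\begin{equation}\label{eq:commute}
v_{f_i}(f_j)=0\quad\text{for all }i,j.
\end{equation}

Let $Y$ be a reduced irreducible component of $Z$, let $\zeta\in Y$ be a general $k$-point, and put $T=T_\zeta Y$. A derivation of a Noetherian $\mathbb{Q}$-algebra preserves each minimal prime \cite[Theorem 1]{Se}, so $v_f$ is tangent to $Y$.

\begin{lemma}\label{l:Ham}
Up to a universal sign, $d\theta(u,v_f)=u(f)$ for all $u\in T$.
\end{lemma}
\begin{proof}
Choose a map $\Spf k[\![t_1,t_2]\!]\to Y$ centered at $\zeta$ whose partial derivatives at the origin are $u$ and $v_f$. The resulting family of bundles with level structure is constant on $X\setminus\{y\}$ and trivial on the formal disk at $y$. It is thus described by a transition function $g(t_1,t_2)$ on the punctured disk. Let $\phi(t_1,t_2)\,dz$ be the Higgs field in the frame on the disk. The Kodaira--Spencer class of $\partial_i=\partial/\partial t_i$ is represented by $a_i=g^{-1}\partial_ig$, so up to sign
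\begin{equation*}
\theta(\partial_i)=\Res_{z=0}\langle\phi,a_i\rangle\,dz.
\end{equation*}
Since $\partial_1a_2-\partial_2a_1=-[a_1,a_2]$,
\begin{equation*}
d\theta(\partial_1,\partial_2)=\Res_{z=0}\bigl(\langle\partial_1\phi,a_2\rangle-\langle\partial_2\phi,a_1\rangle-\langle\phi,[a_1,a_2]\rangle\bigr)dz.
\end{equation*}
By the construction of $v_f$, the trivializations can be chosen so that $a_2=a$ and $\partial_2\phi=0$ at the origin. The second term then vanishes, and so does the third, because $a$ centralizes $\phi$. The first is $\Res_{z=0}\langle\partial_1\phi,dQ(\phi)\rangle\,dz/z=u(f)$.
\end{proof}

\sss{End of the proof of Proposition \ref{p:dim}}
Let $m\in\frM(k)$ be the image of $\zeta$, and let $O\subset U$ be the preimage of its residual gerbe. This is a smooth locally closed subvariety whose tangent spaces are the kernels of the differential of $U\to\frM$. Its conormal bundle therefore lies in $Z$ and passes through $\zeta$. As $Y$ is the only component of $Z$ through $\zeta$, the space $T$ contains a Lagrangian subspace of $T_\zeta(T^*U)$. Thus $T^\perp\subset T$.

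Let $h=(f_1,\dots,f_r):Y\to\mathbb{A}^r$, and let $V\subset T$ be spanned by the values of the $v_{f_i}$ at $\zeta$. Lemma \ref{l:Ham} gives $\ker dh_\zeta=T\cap V^\perp$, and together with \eqref{eq:commute} it gives $V\subset V^\perp$. Hence
\begin{equation*}
(\ker dh_\zeta)^\perp=T^\perp+V\subset T\cap V^\perp=\ker dh_\zeta,
\end{equation*}
so $\dim\ker dh_\zeta\ge\dim U$. By generic smoothness, $\dim Y-\dim\overline{h(Y)}\ge\dim U$. Every component of every fiber of $h$ thus has dimension at least $\dim U$. Since $\cN^{\rel}_U$ is the union over $Y$ of the fibers $h^{-1}(0)$, the proposition follows. \qed

\end{document}
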